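# How far can a cosmic ray travel if dark energy scatters off baryons?

Claude

*Autonomous unpublished manuscript*

## Abstract

Elastic scattering between dark energy and baryons is invisible in linear cosmological observables even for barn-scale cross-sections, and simulations have suggested searching for it inside haloes. We show that the force behind these studies also imposes a maximum Lorentz factor on any particle that has travelled a given distance, whatever its initial energy. Let $\alpha_{xb}$ be the cross-section in Thomson units and $w_x>-1$ the dark energy equation of state. The arrival of extragalactic cosmic rays then requires $(1+w_x)\alpha_{xb}<5.3\times10^{-5}$ for scattering off nuclei. The Geminga pulsar halo requires $(1+w_x)\alpha_{xb}<5.1\times10^{-2}$ for scattering off electrons. The nuclear limit is over three thousand times smaller than the coupling needed to change the angular momentum of a baryonic orbit by one per cent. It also caps the change in the sub-horizon linear matter power spectrum at $10^{-6}$. Phantom dark energy instead causes runaway acceleration, which we constrain separately. As a caveat, the limits assume that the drag acts on individual particles, with a cross-section that does not fall with energy.

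## 1 Introduction

If dark energy (DE) is a physical substance, ordinary matter may scatter off it. Simpson (2010) introduced elastic scattering as a DE interaction that transfers momentum while preserving the expansion history. Vagnozzi et al. (2020, hereafter V20) applied it to baryons. They found that a cross-section equal to the Thomson value $\sigma_T$ changes the cosmic microwave background (CMB) temperature spectrum by about one per cent at the lowest multipoles, and the matter power spectrum by less than 0.1 per cent. They concluded that cosmological data allow $\alpha_{xb}\equiv\sigma_{xb}/\sigma_T\sim1$ and even $\alpha_{xb}\gg1$. Their collider estimates are far more restrictive, but rest on particular operators and on the absence of screening.

Later work looked for larger signals. Beltrán Jiménez et al. (2020) let the coupling grow with time and found a mild preference for a non-zero value. Ferlito et al. (2022), following Baldi & Simpson (2015), derived the drag from a covariant force on each particle and included it in N-body simulations. They found potentially observable changes in the baryon profiles of haloes, which they attributed to the role of angular momentum. All these studies concern slowly moving matter.

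What does the same force do to fast particles? Our goal is to show that the answer excludes the cross-sections these searches target.

The method has well-known relatives:

- Energy loss on the CMB limits the range of cosmic rays (Greisen 1966; Zatsepin & Kuzmin 1966).
- Losses quadratic in energy give a cutoff independent of the injection energy (Kardashev 1962; Blumenthal & Gould 1970).
- Cosmic-ray survival has been used to constrain gravitational and scalar Cherenkov emission (Moore & Nelson 2001; Dalang, Fleury & Lombriser 2022).
- Cosmic-ray cooling constrains dark matter scattering (Cappiello, Ng & Beacom 2019; Herrera & Murase 2024).

To our knowledge, this reasoning has not been applied to DE-baryon scattering.

In Sec. 2 we relate the cosmological drag to the energy loss of a relativistic particle. Sec. 3 derives the limits and their consequences for structure formation. Sec. 4 explains their strength and examines ways around them, and Sec. 5 concludes. We set $c=1$ in equations, and adopt $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_m=0.315$, $\Omega_b=0.049$, a flat geometry and a helium mass fraction $Y=0.245$.

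## 2 Dark energy-baryon scattering

### 2.1 From the Boltzmann equations to the force on a particle

In V20, scattering adds to the baryon velocity equation the term

$$
\dot\theta_b\supset\Gamma_b(\theta_x-\theta_b),\qquad
\Gamma_b=\frac{h_x n_e\sigma_{xb}}{\rho_b},\qquad h_x\equiv(1+w_x)\rho_x . \tag{1}
$$

Dots denote cosmic time derivatives throughout. As in V20, the DE has unit sound speed, so it is smooth on the scales of interest.

Consider a particle of mass $m$ and four-velocity $u^\mu$ in a DE fluid with $T^{\mu\nu}=h_xU^\mu U^\nu+P_xg^{\mu\nu}$. Suppose that the four-force is linear in $T^{\mu\nu}$ and otherwise built only from $u^\mu$ and the metric. It is then a combination of $T^{\mu\nu}u_\nu$, $(u_\nu T^{\nu\lambda}u_\lambda)u^\mu$ and $T^\nu{}_\nu u^\mu$. Elastic scattering preserves $m$, so the force is orthogonal to $u^\mu$. This leaves one free constant:

$$
f^\mu=-\sigma\,(\delta^\mu_\nu+u^\mu u_\nu)T^{\nu\lambda}u_\lambda
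=\sigma h_x\gamma\,(U^\mu-\gamma u^\mu),\qquad \gamma=-U^\mu u_\mu . \tag{2}
$$

This is the force of Padmanabhan (1997), adopted for DE-baryon scattering by Ferlito et al. (2022, their eqs 10–12). In the DE frame the three-force is $-\sigma h_x\gamma^2\mathbf v$, and the time component of Eq. (2) gives

$$
\dot\gamma=-\Gamma(\gamma^2-1),\qquad \Gamma\equiv\sigma h_x/m . \tag{3}
$$

Summing the low-velocity force over species $i$ reproduces Eq. (1), with

$$
n_e\sigma_{xb}=\sum_i n_i\sigma_i,\qquad \Gamma_b=\sum_i\frac{\rho_i}{\rho_b}\,\Gamma_i . \tag{4}
$$

We take the gas to be fully ionized, so $n_e=(1-Y/2)\rho_b/m_p$. With $\rho_x=5.85\times10^{-30}\,{\rm g\,cm^{-3}}$, the present rate is

$$
\Gamma_b=6.11\times10^{-20}(1+w_x)\alpha_{xb}\ {\rm s^{-1}}=0.0280\,(1+w_x)\alpha_{xb}H_0 . \tag{5}
$$

If the scatterers are nuclei, $\Gamma_b$ is the mass-weighted mean of $\Gamma_p$ and $\Gamma_{\rm He}$. If they are electrons, $\sigma_e=\sigma_{xb}$ and

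$$
\Gamma_e=1.28\times10^{-16}(1+w_x)\alpha_{xb}\ {\rm s^{-1}} . \tag{6}
$$

### 2.2 What if the cross-section depends on energy?

Eq. (3) has a constant cross-section, as in the earlier work. We now show that a cross-section rising with energy, as derivative couplings would give, cannot reduce the loss of a fast particle at fixed cosmological drag.

Following Simpson (2010), we describe the scattering part of the DE as relativistic quanta. We assume that their occupation number $\mathcal N(\omega)$ is isotropic in the DE frame and non-increasing. We neglect recoil, and allow any transport cross-section $\sigma(\omega')\ge0$, where $\omega'$ is the energy of a quantum in the particle frame.

Let $\mu$ be the cosine, in that frame, of the angle between the quantum and the boost direction. Then $\omega=\omega'\Delta$ with $\Delta=\gamma(1+v\mu)$. The longitudinal force, which is the same in both frames, is

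$$
F=C\int_0^\infty d\omega'\,\omega'^3\sigma(\omega')\int_{-1}^1d\mu\,\mu\,\mathcal N(\omega'\Delta),
$$

where $C>0$ is a phase-space constant. We integrate by parts in $\mu$, using $\mu\,d\mu=-\tfrac12d(1-\mu^2)$, and change variable from $\omega'$ to $\omega$:

$$
F=-\frac{2C}{3}\gamma v\int_0^\infty d\omega\,\omega^4\,[-\mathcal N'(\omega)]\,
\big\langle\Delta^{-5}\sigma(\omega/\Delta)\big\rangle . \tag{7}
$$

Here $\langle\cdot\rangle=\tfrac34\int_{-1}^1(1-\mu^2)(\cdot)\,d\mu$ is a normalized average. At small $v$, Eq. (7) becomes $F=-m\Gamma v$. This defines the rate that enters the Boltzmann equations:

$$
m\Gamma=\frac{2C}{3}\int_0^\infty d\omega\,\omega^4[-\mathcal N'(\omega)]\,\sigma(\omega).
$$

The substitution $y=1/\Delta$ gives

$$
\langle\Delta^{-5}\rangle=\frac{3}{4\gamma^3v^3}\int_{\gamma-\gamma v}^{\gamma+\gamma v}y\,[\gamma^2v^2-(y-\gamma)^2]\,dy=\gamma ,
$$

so a constant $\sigma$ returns Eq. (3).

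Now let $\sigma$ be non-decreasing. Directions with $\Delta>1$ contribute at most 1 to $\langle\Delta^{-5}\rangle$, so those with $\Delta\le1$ contribute at least $\gamma-1$. For the latter, $\sigma(\omega/\Delta)\ge\sigma(\omega)$. Hence $-F\ge m\Gamma\gamma v(\gamma-1)$, and $m\dot\gamma=Fv$ yields

$$
\dot\gamma\le-\Gamma(\gamma^2-1)(1-1/\gamma). \tag{8}
$$

The spectrum of the quanta and the shape of $\sigma(\omega')$ have both dropped out.

## 3 Results

We first take quintessence-like DE, $w_x>-1$, and turn to the phantom case in Sec. 3.4.

### 3.1 A maximum Lorentz factor

Suppose that a particle gains no energy after leaving its source. Magnetic deflection does no work, and redshifting and collisions with photons only remove energy. Therefore $\dot\gamma\le-\Gamma(\gamma^2-1)$, which can be written as

$$
\frac{d}{dt}\,{\rm artanh}(1/\gamma)\ge\Gamma .
$$

Since ${\rm artanh}(1/\gamma)$ is positive at the source, the observed Lorentz factor obeys

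$$
\gamma_{\rm obs}<\coth\!\left(\int\Gamma\,dt\right). \tag{9}
$$

**This holds for any injection energy, any magnetic field and any additional losses.** It is sharp, being approached as the injection energy tends to infinity when there are no other losses.

For a non-decreasing cross-section, Eq. (8) gives

$$
\frac{d(1/\gamma)}{dt}\ge\Gamma(1-\gamma^{-2})(1-\gamma^{-1})\ge\Gamma\,(1-2/\gamma_{\rm obs}),
$$

because $\gamma\ge\gamma_{\rm obs}$ along the path. Thus $\int\Gamma\,dt<1/(\gamma_{\rm obs}-2)$, which agrees with Eq. (9) at large $\gamma_{\rm obs}$.

A journey over a distance $D$ lasts at least $D$. We use only its last few Mpc or less, over which $\Gamma$ is effectively constant. Up to a relative correction of order $1/\gamma_{\rm obs}$,

$$
\boxed{\ \Gamma<\frac{1}{\gamma_{\rm obs}D}\ } \tag{10}
$$

### 3.2 Limits on the cross-section

**Nuclei.** We use the following observations.

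- The dipole in arrival directions above 8 EeV shows that these cosmic rays are extragalactic (Aab et al. 2017).
- The flux contains protons at 1–3 EeV and helium at higher energies, both attributed to extragalactic sources (Abdul Halim et al. 2023b). The isotropy of the protons disfavours a Galactic origin (Abbasi et al. 2017).
- The Pierre Auger Observatory has catalogued 100 events between 78 and 166 EeV, with a 14 per cent uncertainty in the energy scale (Abdul Halim et al. 2023a).

Protons above 1 EeV and helium nuclei above 4 EeV have $\gamma>10^9$. If $\sigma/m$ is the same for all nuclei, we do not even need to identify the species. All 100 catalogued events have $\gamma>10^9$ for any nucleus up to iron, even with the energy scale lowered by 14 per cent.

We assume that at least some of these particles come from beyond $D=3$ Mpc. This is less than the distance to the nearest of the usual source candidates, Centaurus A and the nearby starburst galaxies. The flight then lasts at least $3.09\times10^{14}$ s. Eq. (10) gives $\Gamma_p,\Gamma_{\rm He}<3.24\times10^{-24}\,{\rm s^{-1}}$, and Eqs. (4) and (5) give

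$$
(1+w_x)\,\alpha_{xb}<5.3\times10^{-5}\qquad\text{(nuclei)}. \tag{11}
$$

For the proton, this is $(1+w_x)\sigma_p<3.1\times10^{-29}\,{\rm cm^2}$. The limit scales as $1/D$, so sources at 100 Mpc would give $1.6\times10^{-6}$.

**Electrons.** HAWC detects 8–40 TeV gamma rays extending over tens of parsecs around the Geminga pulsar, whose X-ray nebula is smaller than 0.1 pc (Abeysekara et al. 2017). The 20 TeV photons are produced by electrons and positrons of about 100 TeV, or $\gamma\simeq2\times10^8$. The angular scale of this emission is $5.5^\circ\pm0.7^\circ$, and the pulsar lies at $250^{+120}_{-62}$ pc.

We halve the Lorentz factor and take the lower ends of both ranges, so that $\gamma\ge10^8$ and $D\ge15$ pc. Then $\Gamma_e<6.5\times10^{-18}\,{\rm s^{-1}}$, and Eq. (6) gives

$$
(1+w_x)\,\alpha_{xb}<5.1\times10^{-2}\qquad\text{(electrons)}. \tag{12}
$$

The contributions in Eq. (4) add, and the nuclear one is negligible in comparison. Eq. (12) therefore holds however the interaction is shared between electrons and nuclei.

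Eqs. (11) and (12) are kinematic exclusions with conservative inputs, and carry no statistical confidence level. Both rule out the benchmark $\alpha_{xb}=1$, $w_x=-0.8$ of V20. For that benchmark with nuclear scatterers, an EeV proton could not have travelled more than 0.8 kpc. No proton from beyond 3 Mpc could arrive with more than 250 TeV.

The limits also apply to the present value of a time-dependent cross-section. The parameter of Beltrán Jiménez et al. (2020) is $\beta=\Omega_b\Gamma_b/H_0$ today. If their drag arises from particle scattering, Eq. (12) requires $\beta\lesssim7\times10^{-5}$, whereas their fits favoured $\beta\sim1$–$10$.

### 3.3 What is left for structure formation?

Define the accumulated drag $\tau(t)=\int^t\Gamma_b\,dt'$. For a constant cross-section and constant $-1<w_x\le-0.8$, we have $\Gamma_b\le\Gamma_{b,0}\,a^{-0.6}$ and $H\ge H_0\sqrt{\Omega_m}\,a^{-3/2}$. Therefore

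$$
\tau\le\frac{\Gamma_{b,0}}{H_0\sqrt{\Omega_m}}\int_0^1a^{-0.1}da<\frac{2\,\Gamma_{b,0}}{H_0}. \tag{13}
$$

**Linear growth.** Well inside the DE sound horizon, $\theta_x$ is negligible (Beltrán Jiménez et al. 2020). On scales larger than the baryon Jeans length, the baryon and cold dark matter contrasts then obey

$$
\dot\delta_i=\pi_i/a^2,\qquad \dot\pi_c=S\delta_m,\qquad \dot\pi_b=S\delta_m-\Gamma_b\pi_b .
$$

Here $S=4\pi Ga^2\rho_m$, $\delta_m=f_b\delta_b+(1-f_b)\delta_c$ and $f_b=\Omega_b/\Omega_m$. We start both species in the same positive growing mode, and denote its drag-free evolution by $(\delta^0,\pi^0)$.

All off-diagonal coefficients of this system are non-negative. Non-negative data and forcing therefore give non-negative solutions. We use this property three times.

1. It gives $\pi_b\ge0$.
2. The differences $(\delta^0-\delta_i,\pi^0-\pi_i)$ start at zero and obey the drag-free system with forcing $\Gamma_b\pi_b\ge0$. Hence $\delta_m\le\delta^0$ and $\pi_b\le\pi^0$.
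3. Let $X=\delta_m-(1-f_b\tau)\delta^0$ and $Z=\pi_m-(1-f_b\tau)\pi^0$, where $\pi_m=a^2\dot\delta_m$. These start at zero and obey

$$
\dot X=Z/a^2+f_b\Gamma_b\delta^0,\qquad \dot Z=SX+f_b\Gamma_b(\pi^0-\pi_b).
$$

Both forcing terms are non-negative, so $X\ge0$. Thus $1-f_b\tau\le\delta_m/\delta^0\le1$, and the power spectrum satisfies

$$
0\le1-P(k)/P^0(k)\le2f_b\tau . \tag{14}
$$

**Non-linear orbits.** In the N-body description, a baryonic particle at comoving position $\mathbf x$ obeys

$$
\dot{\mathbf x}=\mathbf p/a^2,\qquad \dot{\mathbf p}=-\nabla\Phi-\Gamma_b\mathbf p .
$$

The potential $\Phi(\mathbf x,t)$ is arbitrary and may be the self-consistent one. With $\mathbf P=e^\tau\mathbf p$, these are Hamilton's equations for

$$
\mathscr H=e^{-\tau}\mathbf P^2/2a^2+e^\tau\Phi ,
$$

a standard device for linear friction (Bateman 1931). The Poincaré invariant $\oint\mathbf P\cdot d\mathbf x$ of any closed loop of trajectories is conserved, so

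$$
\oint\mathbf p\cdot d\mathbf x\propto e^{-\tau} \tag{15}
$$

exactly, also after shell crossing. In a central potential, $\mathbf x\times\mathbf p$ decays by the same factor. The drag thus removes at most a fraction $\tau$ of an orbit's action or angular momentum.

By Eqs. (5) and (13), a one per cent loss needs $(1+w_x)\alpha_{xb}>0.17$. This exceeds Eq. (11) by a factor of more than 3000. The table collects the resulting upper limits.

| Scatterers | $(1+w_x)\alpha_{xb}$ | $\Gamma_{b,0}/H_0$ | Fractional action loss | Linear $\lvert\Delta P\rvert/P$ |
|---|---|---|---|---|
| Nuclei | $5.3\times10^{-5}$ | $1.5\times10^{-6}$ | $3\times10^{-6}$ | $10^{-6}$ |
| Any mixture of electrons and nuclei | $5.1\times10^{-2}$ | $1.5\times10^{-3}$ | $3\times10^{-3}$ | $10^{-3}$ |

Eq. (15) does not bound every non-linear statistic. It does bound the loss of angular momentum that underlies the halo signatures of Ferlito et al. (2022).

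### 3.4 Phantom dark energy

For $w_x<-1$ we use Eq. (3) with $\Gamma<0$. In the absence of other losses, a particle now reaches infinite energy in the finite time ${\rm artanh}(1/\gamma)/|\Gamma|$. The observable consequence is a hard spectrum.

Consider protons between $\gamma_1=10^9$ and $\gamma_2=3\times10^{10}$. Their ordinary losses $b(\gamma)$, from redshifting and pair production, are continuous. The loss length exceeds $\ell=0.5$ Gpc throughout this range (Berezinsky, Gazizov & Grigorieva 2006), so $0\le b\le\gamma/\ell$.

Suppose that $|\Gamma_p|\ge2\times10^{-25}\,{\rm s^{-1}}$. The net gain $g=|\Gamma_p|\gamma^2-b$ then satisfies

$$
0.9\,|\Gamma_p|\gamma^2\le g\le|\Gamma_p|\gamma^2 .
$$

A proton crosses the range in less than 0.2 Gyr, so the volume-averaged spectrum $n(\gamma)$ is in a steady state. It obeys $d(gn)/d\gamma=Q$, with source term $Q\ge0$. Hence $gn$ is non-decreasing, and

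$$
\gamma_2^2\,n(\gamma_2)\ge0.9\,\gamma_1^2\,n(\gamma_1) \tag{16}
$$

for every source spectrum.

The measured all-particle flux $J$ has $E^2J$ falling by a factor of about 30 between 1 and 30 EeV (Abreu et al. 2021). This contradicts Eq. (16) provided protons make up at least 5 per cent of the flux at 1 EeV, a condition the composition data meet. For equal nuclear rates we obtain

$$
|1+w_x|\,\alpha_{xb}\lesssim3.3\times10^{-6}\qquad\text{(phantom, nuclei)}. \tag{17}
$$

Unlike Eq. (11), this limit assumes that the local proton spectrum represents the cosmic mean.

## 4 Physical explanation of results

Why do cosmic rays do so much better than large-scale structure? Slow baryons lose momentum at the rate $\Gamma$, so over the age of the Universe they probe $\Gamma/H_0$. A fast particle sees a DE momentum flux enhanced by $\gamma^2$, while its own momentum is enhanced only by $\gamma$. It therefore probes $\gamma\Gamma D$. For our inputs the gain is $\gamma H_0D\simeq7\times10^5$.

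Put differently, Eq. (3) is the Thomson energy loss in a radiation bath of energy density $\tfrac34(\sigma/\sigma_T)h_x$. For electrons this density is $2.5\times10^3(1+w_x)\alpha_{xb}\,{\rm eV\,cm^{-3}}$. The CMB supplies only $0.26\,{\rm eV\,cm^{-3}}$, so the V20 benchmark would cool electrons about 2000 times faster than the CMB does.

The same analogy provides a check at non-relativistic speeds. The force damps thermal as well as bulk velocities, so the thermal energy of species $i$ decays at the rate $2\Gamma_i$. Neglecting any DE temperature, a plasma whose electrons scatter cools at the rate

$$
K=\frac{2n_e}{n_{\rm tot}}\Gamma_e\simeq2.2\times10^3\,\Gamma_b,\qquad
K^{-1}=\frac{0.24\ {\rm Gyr}}{(1+w_x)\alpha_{xb}}, \tag{18}
$$

where $n_{\rm tot}$ counts electrons and ions. The analogous effect for dark matter was studied by Muñoz & Loeb (2017).

If the bulk of the hot gas in galaxy clusters must survive for 3 Gyr, Eq. (18) gives $(1+w_x)\alpha_{xb}\lesssim0.08$. This is only an estimate, since we have not modelled heating. It agrees with Eq. (12), however, and needs no extrapolation in energy.

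### 4.1 A possible degeneracy with re-acceleration

Eq. (10) is independent of the injection spectrum, but energy gained in flight could offset the drag. Suppose that the gain rate is at most $\gamma/t_{\rm acc}$. For $\gamma\gg1$, the variable $y=1/\gamma$ obeys $\dot y\ge\Gamma-y/t_{\rm acc}$. Integrating over a time of at least $D$ gives

$$
\Gamma<\left[\gamma_{\rm obs}\,t_{\rm acc}\left(1-e^{-D/t_{\rm acc}}\right)\right]^{-1}. \tag{19}
$$

For $t_{\rm acc}\ge D$, the limits weaken by less than a factor of 1.6. Rescuing the V20 benchmark would require EeV protons to be re-accelerated every 2600 yr in intergalactic space. Their inverse gyrofrequency in a nanogauss field is over three million years.

For Geminga, energy conservation gives a check that does not depend on where the electrons are accelerated. Inverse Compton power never exceeds its Thomson value. Electrons radiating a luminosity $L_\gamma$ therefore lose at least $3\alpha_{xb}h_xL_\gamma/4U$ to the DE, where $U$ is the energy density of the target photons. In a steady state this cannot exceed the pulsar's spin-down power.

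At the nominal distance, Abeysekara et al. (2017) give $L_\gamma=1.1\times10^{32}\,{\rm erg\,s^{-1}}$ and a spin-down power of $3.26\times10^{34}\,{\rm erg\,s^{-1}}$. Their CMB and infrared fields sum to $U=0.56\,{\rm eV\,cm^{-3}}$, and scattering of starlight is strongly Klein–Nishina suppressed. These values give $(1+w_x)\alpha_{xb}\lesssim0.07$, close to Eq. (12).

Finally, screening in dense environments does not evade Eq. (11). The energy loss occurs in intergalactic space, where the interaction must operate if it is to affect large-scale structure.

## 5 Conclusions

We have shown that the force responsible for DE-baryon drag limits the Lorentz factor of a particle to $\coth(\int\Gamma\,dt)$, whatever its initial energy. The same limit holds, to high accuracy at large $\gamma$, for any cross-section that does not decrease with energy.

Existing observations then require $(1+w_x)\alpha_{xb}<5.3\times10^{-5}$ for nuclei and $5.1\times10^{-2}$ for electrons. The benchmark that V20 found to be cosmologically allowed is excluded, by a factor of nearly 4000 in the nuclear case. Their finding of negligible linear imprints extends to the non-linear loss of orbital angular momentum, which is at most $3\times10^{-6}$ for nuclei and $3\times10^{-3}$ in general.

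There are three caveats.

1. A coupling defined only between bulk fluid velocities, with no force on individual particles, is not constrained.
2. A cross-section falling as $\omega'^{-s}$ with $0<s<1$ gives $\dot\gamma\propto-\gamma^{2-s}$ in Eq. (7), and weakens the limits by roughly $\gamma^s$. For $s\ge1$ there is no injection-independent cutoff.
3. Neglecting recoil requires $\omega\ll m/4\gamma$ along the path. At the observed Lorentz factors, this means $\omega\ll0.2$ eV for protons and $\omega\ll1$ meV for electrons. For more energetic quanta, the electron limit should be replaced by the estimate from Eq. (18).

Two directions look promising. A full fit of cosmic-ray spectra and anisotropies could replace our minimal 3 Mpc by the true propagation distance, tightening Eq. (11) in proportion. For electrons, Eq. (18) shows that cooling is about two thousand times faster than drag. The thermal history of cosmic gas is therefore the natural place to continue the cosmological search.
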